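\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Sobolev threshold for the full dispersion KP equation]{The Sobolev threshold for the full dispersion KP equation with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Full Dispersion Kadomtsev--Petviashvili equation with surface tension is unconditionally locally well-posed in $H^s(\R^2)$ for $s>1$. The previous result, due to Pilod, Saut, Selberg and Tesfahun, required $s>\frac74$. We also prove norm inflation in $H^s(\R^2)$ for all $s<1$ close to $1$. The exponent $1$ is therefore optimal, although the scaling exponent is $\frac12$.
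\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and earlier work}
The Kadomtsev--Petviashvili equations describe long, weakly transverse water waves. Their symbol contains a singular term $\xi_2^2/\xi_1$ which is absent from the water wave problem. Lannes \cite{La} proposed instead the full dispersion KP equation (FDKP)
\[
\partial_tu+\big(1+\beta\epsilon|D^\epsilon|^2\big)^{\frac12}\Big(\frac{\tanh(\sqrt\epsilon|D^\epsilon|)}{\sqrt\epsilon|D^\epsilon|}\Big)^{\frac12}\Big(1+\epsilon\frac{D_2^2}{D_1^2}\Big)^{\frac12}\partial_1u+3\epsilon\,\partial_1(u^2)=0 .
\]
Here $u=u(t,x_1,x_2)$ is real, $D=-i\nabla$, $D^\epsilon=(D_1,\sqrt\epsilon D_2)$, $\epsilon>0$, and $\beta$ measures surface tension. We assume $\beta>0$ throughout. After dilating $t,x_1,x_2$ and $u$, the equation becomes
\begin{equation}\label{FDKP}
\partial_tu+i\sgn(D_1)m_\beta(|D|)u+u\partial_1u=0,\qquad m_\beta(r)=\big((r^3+r/\beta)\tanh r\big)^{\frac12}.
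\end{equation}
The difference $m_\beta(r)-r^{3/2}$ is bounded, and is a symbol of order $-\frac12$ at infinity. For the dispersion $r^{3/2}$ the scale invariant Sobolev space is $\dot H^{1/2}(\R^2)$.

The energy method gives local well-posedness in $H^s(\R^2)$ for $s>2$; see Lannes and Saut \cite{LS}. Pilod, Saut, Selberg and Tesfahun \cite{PSST} proved frequency localised Strichartz estimates. For $\beta=\epsilon=1$ they deduced local well-posedness for $s>\frac74$, with uniqueness in $C_TH^s\cap L^1_TW^{1,\infty}$. We know of no later improvement. For waves independent of $x_2$, \eqref{FDKP} is the capillary Whitham equation, for which Molinet, Pilod and Vento \cite{MPV} reached $H^s(\R)$, $s>\frac34$. Their method relies on the absence of quadratic resonances, which fails in two dimensions.

\subsection{Statement of the results}

\begin{theorem}[Local well-posedness]\label{WP}
Let $\beta>0$, $s>1$ and $r>0$. There is $T=T(r)>0$ such that, for every real $u^0$ with $\|u^0\|_{H^s}\le r$, equation \eqref{FDKP} has a solution $u\in C([0,T]:H^s(\R^2))$ with $u(0)=u^0$. It is unique in $L^\infty((0,T):H^s(\R^2))$, and the map $u^0\mapsto u$ is continuous into $C([0,T]:H^s(\R^2))$. Moreover, for two such solutions and any $\sigma\ge s$,
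\begin{equation}\label{bounds}
\|u\|_{L^\infty_TH^\sigma}\le C\|u(0)\|_{H^\sigma},\qquad \|u-\tilde u\|_{L^\infty_TL^2}\le C\|u(0)-\tilde u(0)\|_{L^2},
\end{equation}
where $C=C(\beta,s,\sigma,r)$.
\end{theorem}

\begin{theorem}[Norm inflation]\label{IP}
Let $\beta>0$. There is $s_0<1$ with the following property. For every $s\in(s_0,1)$ and $\eta>0$ there are $t_*\in(0,\eta)$ and a solution $u\in C([0,t_*]:H^\infty(\R^2))$ of \eqref{FDKP} such that
\[
\|u(0)\|_{H^s}<\eta,\qquad \|u(t_*)\|_{H^s}>\eta^{-1}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{WP} is thus false for every $s<1$, since the first bound in \eqref{bounds} fails when $\max(s,s_0)<\sigma<1$. We do not settle the endpoint $s=1$, norm inflation in $H^s$ itself for $s\le s_0$, or the case $\beta=0$.
\end{remark}

The value $s=1$ has a heuristic explanation. A wave packet of frequency $N$ travels at speed $N^{1/2}$ in the potential $\xi_1u$. A free wave of frequency $K$ and unit $L^2$ norm can be focused along such a trajectory, with amplitude $K^{1/2}N^{-1/4}$ there. If $K=N^{1/2}$ and this wave is normalised in $H^1$, the resulting well is just deep enough to hold the packet and just steep enough to turn it. Turning changes $\xi_1$, and the squared $L^2$ norm of the packet is proportional to $\xi_1$. The proof of Theorem \ref{IP} makes this rigorous, using a Gaussian beam expansion in the manner of Hagedorn \cite{Ha}. Wave packets are used to prove ill-posedness by other mechanisms in \cite{JO}.

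Let us describe the proof of Theorem \ref{WP}. We do not estimate $\|\nabla u\|_{L^1_TL^\infty}$. Instead we control the energy of each frequency piece on all Lipschitz surfaces transversal to its direction of propagation. This gives bilinear estimates without loss for transversal interactions. The use of density--flux identities for this purpose comes from Planchon and Vega \cite{PV} and, for quasilinear flows, from Ifrim and Tataru \cite{IT}. We replace their interaction functional by the argument behind Mirsky's theorem on chains and antichains \cite{Mi}.

The main step is a trilinear estimate. We localise the two high frequency factors to thin tubes, on which the transport term reduces to a common phase, and apply the nonlinear Loomis--Whitney inequality \cite{BCW,BHT} on each tube. Frequency dependent time intervals appear in \cite{KT,IKT,PSST}, and are combined with that inequality for KP-I in \cite{KSS}. Our treatment of nonresonant terms is in the spirit of \cite{MV}. The use of a high frequency gain in place of the Bona--Smith argument follows \cite{MPV}.

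\medskip
Section 2 contains the flux and bilinear estimates, and Section 3 the trilinear estimate. Theorems \ref{WP} and \ref{IP} are proved in Sections 4 and 5. The geometry of the resonant set is studied in the appendix.

\medskip
\noindent\textbf{Notation.} We put
\[
m(\xi)=|\xi|^{3/2},\qquad c(\xi)=\nabla m(\xi),\qquad L=\partial_t+im(D),\qquad \tau_yv=v(\cdot-y).
\]
The \emph{spectrum} of a function is the support of its Fourier transform in $x$. The smooth radial multiplier $P_{\le\lambda}$ equals $1$ for $|\xi|\le\lambda$ and $0$ for $|\xi|\ge2\lambda$, and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. An \emph{average of $v$ of mass $A$} is a function $\int\tau_yv\,d\pi(y)$, where $\pi$ has total variation $\lesssim A$. For example, $\nabla v$ is an average of $v$ of mass $N$ if $v$ has spectrum in $|\xi|\lesssim N$.

We write $k_d(y)=d^2\ang{dy}^{-10}$. We fix nonnegative functions $\chi\in C_0^\infty((-1,1))$ and $\phi\in\mathcal S(\R^2)$ of integral one, with $\phi(0)>0$ and $\hat\phi$ supported in the unit ball. The letter $I$ denotes a compact time interval with $|I|\le1$, and $\|\cdot\|$ is the $L^2_{t,x}$ norm.

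\section{Flux and bilinear estimates}

\subsection{Energy on Lipschitz surfaces}
A \emph{wave} is a function $v\in H^1(I:L^2(\R^2))$ with spectrum in a fixed bounded set. For $\bc\in\R^2$ and $r>0$ let
\[
\Phi_{\bc,r}(v)=\sup_\theta\int_{\R^2}|v(\theta(x),x+\theta(x)\bc)|^2\,dx ,
\]
where $\theta:\R^2\to I$ ranges over functions with Lipschitz constant at most $1/r$. Then $\Phi_{\bc,r}^{1/2}$ is a translation invariant norm which dominates the $L^\infty_tL^2_x$ norm. Truncating $\theta$ shows that $\Phi_{\bc,r}$ is subadditive with respect to $I$. It is finite, because
\begin{equation}\label{trivflux}
\Phi_{\bc,r}(v)\le\|v\|_{L^\infty L^2}^2+2\|v\|_{L^\infty L^2}\|(\partial_t+\bc\cdot\nabla)v\|_{L^1L^2}.
\end{equation}

\begin{lemma}\label{flux}
There is an absolute constant $C_0$ such that the following holds. Let $v$ be a wave with spectrum in $B(\zeta,d)$, $d\le|\zeta|/4$. Let $(L+b\partial_1)v=H$ with $b\in L^\infty(I:W^{1,\infty})$ real, and let $r\ge C_0(d|\zeta|^{-1/2}+\|b\|_{L^\infty})$. Then
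\[
\Phi_{c(\zeta),r}(v)\le2\|v(t_0)\|_{L^2}^2+2\sup_\theta\Big|\iint_{D_\theta}\big(2\re\bar vH+|v|^2\partial_1b\big)\Big| ,
\]
where $t_0=\min I$ and $D_\theta=\{(t,x+tc(\zeta)):t_0<t<\theta(x)\}$.
\end{lemma}

\begin{proof}
We have
\[
(\partial_t+c(\zeta)\cdot\nabla)|v|^2+\operatorname{div}\big(j+b|v|^2e_1\big)=2\re\bar vH+|v|^2\partial_1b ,
\]
where $j$ is the sesquilinear expression in $v$ with symbol $\int_0^1c(\xi'+a(\xi-\xi'))\,da-c(\zeta)$. Cutting this symbol off to $B(\zeta,2d)^2$ gives $j=\iint k(y,y')\tau_yv\,\overline{\tau_{y'}v}\,dy\,dy'$ with $\|k\|_{L^1}\le Cd|\zeta|^{-1/2}$. Apply the divergence theorem on $D_\theta$. By translation invariance, the boundary terms containing $\nabla\theta$ are at most
\[
r^{-1}\big(Cd|\zeta|^{-1/2}+\|b\|_{L^\infty}\big)\Phi_{c(\zeta),r}(v)\le\tfrac12\Phi_{c(\zeta),r}(v).
\]
Take the supremum over $\theta$ and absorb them.
\end{proof}

\begin{lemma}\label{two}
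Let $v,w$ be waves on any compact interval, and let $\Delta=|\bc-\bc'|\ge2\max(r,r')$. Put $e=(\bc-\bc')/\Delta$ and $\rho_v(t,a)=\int_{\{x\cdot e=a\}}|v|^2$. Then
\begin{equation}\label{twobody}
\iint\rho_v\rho_w\,da\,dt\lesssim\Delta^{-1}\Phi_{\bc,r}(v)\Phi_{\bc',r'}(w).
\end{equation}
If the spectrum of $w(t)$ has diameter at most $d$ for each $t$, then
\begin{equation}\label{bil0}
\|vw\|^2\lesssim d\Delta^{-1}\Phi_{\bc,r}(v)\Phi_{\bc',r'}(w).
\end{equation}
\end{lemma}

\begin{proof}
Use the coordinates $t'=\Delta t/2$ and $a'=a-\frac t2(\bc+\bc')\cdot e$. Consider a staircase path on which $t'$ increases and $a'$ decreases. Along it, $t$ is a $2/\Delta$-Lipschitz function of $(x-t\bc)\cdot e=a'-t'$, and arc length is $|d(a'-t')|$. Hence the integral of $\rho_v$ along the path is at most $\Phi(v)$. Likewise, the integral of $\rho_w$ along a staircase on which both coordinates increase is at most $\Phi(w)$.

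Take finitely many squares $Q$ from a grid of mesh $h$, ordered by the product order. Let $\rho_v(Q),\rho_w(Q)$ denote minima over $Q$. Then $h\sum\rho_w(Q)\lesssim\Phi(w)$ over any chain, and $h\sum\rho_v(Q)\lesssim\Phi(v)$ over any antichain.

Let $S(Q)$ be the largest value of $h\sum\rho_w$ over chains ending at $Q$. If $Q<Q'$, then $S(Q)\le S(Q')-h\rho_w(Q')$. So for each $l$ the squares with $S(Q)-h\rho_w(Q)<l\le S(Q)$ form an antichain. Summing $h\rho_v$ over it and integrating over $0<l<\max S$ gives
\[
h^2\sum_Q\rho_v(Q)\rho_w(Q)\lesssim\Phi(v)\Phi(w).
\]
The densities are continuous, so \eqref{twobody} follows as $h\to0$. Bernstein's inequality in the direction $e^\perp$ gives $|w(t,x)|^2\lesssim d\rho_w(t,x\cdot e)$, which yields \eqref{bil0}.
\end{proof}

\subsection{Function spaces}
Let $\delta>0$ be a small absolute constant and $\kappa=2C_0\delta$. Fix a smooth partition of unity $1=\sum_{\nu\ge0}\chi_\nu$ as follows. The function $\chi_0$ is supported in $B_0=B(0,2)$. For $\nu\ge1$, $\chi_\nu$ is a bump function adapted to $B(\xi_\nu,\delta N_\nu)$, where $N_\nu=|\xi_\nu|\ge1$, with boundedly many $\nu$ in each dyadic range. Put $N_0=1$, $c_0=0$, and $B_\nu=B(\xi_\nu,2\delta N_\nu)$, $c_\nu=c(\xi_\nu)$ for $\nu\ge1$. For all $\nu$ let
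\[
\mu_\nu=N_\nu^{1/2},\qquad\Phi_\nu=\Phi_{c_\nu,\kappa\mu_\nu},\qquad u_\nu=\mathbf 1_{\{D_1>0\}}\chi_\nu(D)u .
\]
For real $u$ we have $u=2\re\sum u_\nu$ and $\|u\|_{H^s}^2\sim\sum N_\nu^{2s}\|u_\nu\|_{L^2}^2$.

Let $b\in L^\infty(I\times\R^2)$ be real. The space $X_\nu(b)$ consists of the waves with spectrum in $B_\nu$, with norm
\[
\|v\|_{X_\nu(b)}^2=\Phi_\nu(v)+N_\nu^{-1}\big\|\big(L+(P_{\le\mu_\nu}b)\partial_1\big)v\big\|^2+\sup_y\big\|v\,\tau_y\nabla P_{\le2\mu_\nu}b\big\|^2 .
\]
This squared norm is subadditive with respect to $I$. Note that $\|Lv\|\lesssim N_\nu\|v\|_{X_\nu(b)}$. Here and in Section 3, implicit constants may depend on $\|b\|_{L^\infty}$.

We shall also use partitions $1=\sum_BP_B$, where $P_B=\psi((D-\zeta_B)/d)$, $\zeta_B\in d\mathbb Z^2$, and $\psi$ is smooth and supported in $[-1,1]^2$. Parseval's identity for Fourier series, applied to the kernels, gives
\begin{equation}\label{sq}
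\sum_B|P_Bg|^2\lesssim k_d*|g|^2,\qquad\sum_B|[b,P_B]g|^2\lesssim\int k_d(y)|b-\tau_yb|^2|\tau_yg|^2dy .
\end{equation}
If $v$ has spectrum in $|\xi|\lesssim N$, it follows that $H_B=(L+b\partial_1)P_Bv$ satisfies
\begin{equation}\label{HB}
\sum_B\|H_B\|^2\lesssim\|(L+b\partial_1)v\|^2+N^2d^{-2}\sup_y\|v\,\tau_y\nabla b\|^2 .
\end{equation}

\begin{lemma}\label{bil}
Let $v_j\in X_{\nu_j}(b)$ have norm one, and let $K=N_{\nu_1}\le N_{\nu_2}=N$, $\mu=N^{1/2}$. Then
\[
\sup_y\|v_1\tau_yv_2\|\lesssim\Upsilon(K,N):=\big((K/\mu)^{1/2}+K/\mu\big)\log2N .
\]
\end{lemma}

\begin{proof}
We may assume $N$ large. If $K\le N/4$, use \eqref{bil0}. Otherwise it suffices to prove $\||v|^2\|\lesssim\mu\log N$ for $v$ of norm one in $X_\nu(b)$, $N_\nu=N$.

Let $d_0=C\mu$ with $C$ large in terms of $\|b\|_{L^\infty}$ and $\delta$. Bernstein's inequality gives $\|P_{\le d_0}|v|^2\|\lesssim\mu$. For dyadic $d_0<d\lesssim\delta N$, decompose $v=\sum P_Bv$ with mesh $\delta d$. Only pairs with $|\zeta_B-\zeta_{B'}|\sim d$ contribute to $P_d|v|^2$, and for them $|c(\zeta_B)-c(\zeta_{B'})|\sim d/\mu$.

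Split $I$ into $O(\mu)$ intervals $J$ of length at most $1/\mu$. On $J$, let $\Phi_B=\Phi_{c(\zeta_B),r}(P_Bv)$ with $r=4C_0\delta d/\mu$. Put $h(t)^2=\sum_B\|H_B(t)\|_{L^2}^2$, where the coefficient in $H_B$ is $P_{\le\mu}b$. By \eqref{HB}, $\|h\|_{L^2(I)}\lesssim\mu$. Since $|\nabla P_{\le\mu}b|\lesssim\mu$, Lemma \ref{flux} gives
\[
\sum_B\Phi_B\lesssim1+\mu^{-1/2}\|h\|_{L^2(J)} .
\]
By \eqref{bil0}, $\|P_d|v|^2\|_{L^2(J\times\R^2)}\lesssim\mu^{1/2}\sum_B\Phi_B$. Squaring and summing over $J$ gives $\|P_d|v|^2\|\lesssim\mu$. There are $O(\log N)$ values of $d$.
\end{proof}

\section{The trilinear estimate}

Write $v^{+}=v$ and $v^{-}=\bar v$.

\begin{proposition}\label{tri}
Let $v_j\in X_{\nu_j}(b)$ have norm one, with $K=N_{\nu_1}\le N_{\nu_2}\le N_{\nu_3}=N$ and $\mu=N^{1/2}$. For all signs $\iota_j$ and all $y_j\in\R^2$,
\[
\Big|\int_I\int\prod_{j=1}^3\tau_{y_j}v_j^{\iota_j}\Big|\lesssim\min\big(\Upsilon(K,N),\ \ang{\mu(y_2-y_3)}\log2N\big).
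\]
\end{proposition}

\begin{proof}
We may assume that $N$ is large and $N_{\nu_2}\ge N/3$. Lemma \ref{bil} gives the first bound, and also the second if $K\le\mu/\delta$. So let $K>\mu/\delta$.

Put $w=\tau_{y_1-y_2}v_1$, $v=v_2$, $v'=\tau_{y_3-y_2}v_3$, $A=\ang{\mu(y_2-y_3)}$ and $b'=P_{\le\mu_{\nu_2}}b$. The functions $\nabla b'$, $b'-P_{\le\mu}b$ and $b'-\tau_yb'$ are averages of $\nabla P_{\le2\mu}b$, of masses $1$, $1/\mu$ and $|y|$. Hence
\begin{equation}\label{hyp}
\begin{gathered}
\|(L+b'\partial_1)v\|\lesssim\mu,\qquad\|(L+b'\partial_1)v'\|\lesssim A\mu,\qquad\sup_y\|(|v|+|v'|)\tau_y\nabla b'\|\lesssim1,\\
|Lw|\lesssim|\partial_1w|+|F|\quad\text{with}\quad\|F\|\lesssim K^{1/2}.
\end{gathered}
\end{equation}
Since $|w|\lesssim K$, a time interval of length $O(1/K)$ contributes $O(1)$ to the integral. We may therefore cut off all three functions near $\partial I$ at scale $1/K$ and extend them by zero. This preserves \eqref{hyp} and the flux bounds. We now distinguish the two cases of Lemma \ref{geom}.

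\smallskip
\noindent\emph{Nonresonant case.} By \eqref{symb}, the symbol $1/\Omega$, cut off to the relevant frequencies, has a kernel with $L^1$ norm $O(1/(K\mu))$. Integrate by parts in time. The integral becomes an average, of mass $1/(K\mu)$, of integrals of translates in which $L$ falls on one factor. By Lemma \ref{bil} it is
\[
\lesssim(K\mu)^{-1}\big(K\,\Upsilon(N,N)+N\,\Upsilon(K,N)\big)\lesssim\log N .
\]

\noindent\emph{Resonant case.} Here $\iota_2=-\iota_3$. Decompose $v=\sum P_Bv$ and $v'=\sum P_{B'}v'$ with mesh $\delta K$. Each cube interacts with $O(1)$ others, at distance $O(K)$. Fix an interacting pair, and let $\zeta=\zeta_B$ and $R=\mu/K$. For $(t_0,x_0)\in\R^3$ put
\[
y=x-x_0-(t-t_0)c(\zeta),\qquad\chi_*=\chi(K(t-t_0)),\qquad\vartheta(t)=\zeta_1\int_{t_0}^tb'\big(t',x_0+(t'-t_0)c(\zeta)\big)dt',
\]
\[
W=\chi_*\phi(y/R)\,w,\qquad V=e^{i\vartheta}\chi_*\phi(\mu y)P_Bv,\qquad V'=e^{i\vartheta}\chi_*\phi(\mu y)P_{B'}v' .
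\]
Let $\mathbb E$ denote summation over the pairs and integration against $K\mu^2dt_0dx_0$. The phase $\vartheta$ cancels in the product. So the integral to be estimated equals $\mathbb E\iint W^{\iota_1}V^{\iota_2}V'^{\iota_3}$ times a constant of size one.

Let $p(\xi)=m(\xi)-c(\zeta)\cdot\xi$ and $g=P_Bv$, and let $H_B=(L+b'\partial_1)g$. Then
\begin{align*}
e^{-i\vartheta}LV={}&(\partial_t\chi_*)\phi(\mu y)g+i\chi_*[p(D),\phi(\mu y)]g\\
&+\chi_*\phi(\mu y)\big(H_B-b'(\partial_1-i\zeta_1)g-i\zeta_1(b'(t,x)-b'(t,x-y))g\big).
\end{align*}
We estimate $\mathbb E\|\cdot\|^2$ for each of these five terms. The first and fourth give $O(K^2)$. So does the second, by Plancherel's theorem in $x$ and $x_0$, because $|\nabla p|\lesssim K/\mu$ on the frequencies involved. The third gives $O(\mu^2)$ by \eqref{HB}. The fifth gives $O(N^2\mu^{-2})$ by \eqref{sq} and \eqref{hyp}. The same computation applies to $V'$. As $\mu\le K$,
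\begin{equation}\label{LV}
\mathbb E\|LV\|^2\lesssim K^2,\qquad\mathbb E\|LV'\|^2\lesssim A^2K^2 .
\end{equation}

Next consider $W$. We have $|\nabla p|\lesssim\mu$ near the spectrum of $w$, and $\mu/R=K$. Therefore
\[
|[p(D),\phi(y/R)]w|\lesssim K\ang{y/R}^{-4}\,k_K*|w| .
\]
Also $|(t-t_0)c(\zeta)|\lesssim R$ on the support of $\chi_*$. It follows from \eqref{hyp} that $\|W\|\|LW\|\lesssim\mathfrak m(t_0,x_0)$, where
\[
\mathfrak m=\big(K|w|^2+K^{-1}|F|^2\big)*\big(\mathbf 1_{\{|t|\le1/K\}}\ang{x/R}^{-4}\big)
\]
does not depend on the cubes. Let $\mathfrak m'$ be defined in the same way with $|t|\le2/K$. Since $R\gtrsim1/\mu$, \eqref{sq} gives $\mathbb E\,\mathfrak m\|V\|^2\lesssim\iint\mathfrak m'|v|^2$.

The part of the last integral containing $F$ is $\lesssim K^{-1}\|F\|^2K^{-1}\lesssim K^{-1}$. For the part containing $w$, recall from Lemma \ref{geom} that $|c_{\nu_1}-c_{\nu_2}|\gtrsim\mu$. Bound $\ang{x/R}^{-4}$ by $\ang{x\cdot e/R}^{-4}$, and apply \eqref{twobody} to $v$ and the space-time translates of $w$. This part is then $\lesssim K\cdot K^{-1}R\cdot\mu^{-1}=K^{-1}$. The same holds for $v'$, so
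\begin{equation}\label{mV}
\mathbb E\,\mathfrak m\|V\|^2+\mathbb E\,\mathfrak m\|V'\|^2\lesssim K^{-1}.
\end{equation}
By Lemma \ref{LW}, H\"older's inequality, \eqref{LV} and \eqref{mV}, the integral is
\[
\lesssim K^{-1/2}\,\mathbb E\big(\mathfrak m\|V\|\|V'\|\|LV\|\|LV'\|\big)^{1/2}\lesssim K^{-1/2}\big(K^{-2}A^2K^4\big)^{1/4}=A^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{WP}}

\subsection{Estimates in the spaces $X_\nu$}
For later use we allow a forcing term and consider
\begin{equation}\label{forced}
\partial_tu+i\sgn(D_1)m(D)u+u\partial_1u=f .
\end{equation}
Fix $1<s\le\frac54$ and put $\alpha=(s-1)/4$. Let $(u,f)$ and $(\tilde u,\tilde f)$ be real solutions on $I$, with all four functions bounded by $M$ in $L^\infty(I:H^s)$. Implicit constants may depend on $M$. We treat two cases together:
\begin{center}
(S) $\tilde u=\tilde f=0$ and $\sigma\ge s$;\qquad\qquad(D) $\sigma=0$.
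\end{center}
Put $z=u-\tilde u$ and $E=\|z\|_{L^\infty H^\sigma}+\|f-\tilde f\|_{L^\infty H^\sigma}$, and assume $E<\infty$. We write $\|\cdot\|_X$ for the norm of $X_\nu(u)$ on $u_\nu$, and of $X_\nu(\tilde u)$ on $\tilde u_\nu$. On $z_\nu$ and on test functions, it denotes the norm of $X_\nu(u)$ in case (S), and the larger of the two norms in case (D).

The product estimates in $H^\sigma$ give $\|Lz_\nu\|_{L^\infty L^2}\lesssim N_\nu^{1-\sigma}E$. By Lemma \ref{flux} with $b=0$, or \eqref{trivflux} if $\nu=0$, we get the crude bound
\begin{equation}\label{crude}
\|z_\nu\|_X^2\lesssim(1+N_\nu|I|)N_\nu^{-2\sigma}E^2 .
\end{equation}

Now fix $\nu$ with $N=N_\nu$ large, and let $\mu=\mu_\nu$ and $v=z_\nu$. For real $g$ put $g_\lo=2\re\sum_{N_{\nu'}\le N/100}g_{\nu'}$ and $g_\hi=g-g_\lo$. Let $q$ be the multiplier with symbol $i\max(\xi_1,0)\chi_\nu(\xi)$, so that $qz=\partial_1v$. Since $q$ annihilates products of two low frequency parts,
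\begin{equation}\label{para}
Lv+u_\lo\partial_1v+\tfrac12(\partial_1u_\lo)v=(f-\tilde f)_\nu+\cH_\nu,
\end{equation}
\[
\cH_\nu=[u_\lo,q]z+\tfrac12(\partial_1u_\lo)v-q(z_\lo\tilde u)-\tfrac12q\big((u+\tilde u)_\hi z_\hi\big).
\]

\begin{proposition}\label{key}
There is $T_0=T_0(s,\sigma,M)>0$ such that, if $|I|\le T_0$, then $\|z_\nu\|_X\lesssim N_\nu^{-\sigma}E$ for all $\nu$. For large $N_\nu$ we also have
\begin{equation}\label{gain}
\Big|\int_I\int\bar z_\nu\cH_\nu\Big|\lesssim N_\nu^{-2\sigma-\alpha}E^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the nonlinear terms.} Suppose that for all $\nu'$
\begin{equation}\label{env}
\|u_{\nu'}\|_X+\|\tilde u_{\nu'}\|_X\le A\,l_{\nu'}N_{\nu'}^{-s},\qquad\|z_{\nu'}\|_X\le Z\,l_{\nu'}N_{\nu'}^{-\sigma},
\end{equation}
where $l_{\nu'}=\ang{N_{\nu'}/N}^{1/2}$ in case (S) and $l_{\nu'}=1$ in case (D). Put $\mathcal N=AZN^{-\sigma-\alpha}$. We claim that, for waves $g$ with spectrum in $B_\nu$,
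\begin{equation}\label{NL}
\mu^{-1}\|\cH_\nu\|+\sup_{\|g\|_X\le1}\Big|\iint\bar g\,\cH_\nu\Big|\lesssim\mathcal N .
\end{equation}
Expand all factors into frequency pieces. In each resulting trilinear term, the three functions are measured with a common coefficient, $u$ or $\tilde u$. So Proposition \ref{tri} applies.

The second $\xi_1$-derivative of the symbol of $q$ is a measure. Hence the kernel of $q$ satisfies $|k(y)|\lesssim N^3\ang{Ny_1}^{-2}\ang{Ny_2}^{-10}$, and
\begin{equation}\label{ker}
\int_{|y|\ge\varrho}|k(y)|\,dy\lesssim\min(N,1/\varrho).
\end{equation}
For a piece $u_{\nu'}$ of $u_\lo$ with $N_{\nu'}=K$, we have
\[
[u_{\nu'},q]z=\int k(y)(u_{\nu'}-\tau_yu_{\nu'})\tau_yz\,dy .
\]
Only pieces of $z$ with frequency $\sim N$ contribute, and $u_{\nu'}-\tau_yu_{\nu'}$ is an average of $u_{\nu'}$ of mass $\min(1,K|y|)$. Summing \eqref{ker} over dyadic shells gives
\begin{gather*}
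\int|k|\min(1,K|y|)\,dy\lesssim K\log N,\\
\int|k|\min(1,K|y|)\min\big(\Upsilon(K,N),\ang{\mu y}\log N\big)dy\lesssim K\min(1,K/\mu)^{1/2}\log^2N .
\end{gather*}
Note that $\mu^{-1}\Upsilon(K,N)\lesssim\min(1,K/\mu)^{1/2}\log N$. By Lemma \ref{bil} and Proposition \ref{tri}, the first two terms of $\cH_\nu$ contribute to \eqref{NL} at most a constant times
\begin{equation}\label{lh}
\log^2N\sum_{N_{\nu'}\le N/100}N_{\nu'}\min(1,N_{\nu'}/\mu)^{1/2}\|u_{\nu'}\|_X\sum_{N_{\nu''}\sim N}\|z_{\nu''}\|_X\lesssim AZN^{-\sigma}\mu^{1-s}\log^2N .
\end{equation}
For the other two terms we use $\int|k|\min(\mu,\ang{\mu y})\,dy\lesssim N$. The third term occurs only in case (D) and contributes $\lesssim AZN^{1-s}\log^2N$. In the fourth, both factors have frequency $\sim N'\gtrsim N$. If $N'\gg N$, they are the two high frequency factors and are translated by the same vector. The contribution is therefore
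\begin{equation}\label{hh}
\lesssim\sum_{N_{\nu'}\sim N_{\nu''}\gtrsim N}(NN_{\nu'})^{1/2}\log N_{\nu'}\,\big(\|u_{\nu'}\|_X+\|\tilde u_{\nu'}\|_X\big)\|z_{\nu''}\|_X\lesssim AZN^{1-s-\sigma}\log N .
\end{equation}
This proves \eqref{NL}.

By Lemma \ref{bil}, the three quantities
\[
\mu^{-1}\|(u_\lo-P_{\le\mu}u)\partial_1v\|,\qquad\mu^{-1}\|v\,\partial_1u_\lo\|,\qquad\sup_y\|v\,\tau_y\nabla P_{\le2\mu}u\|
\]
are also bounded by \eqref{lh}. In view of \eqref{para}, the last two terms in $\|v\|_{X_\nu(u)}^2$ are $\lesssim N^{-2\sigma}E^2+\mathcal N^2$.

\smallskip
\noindent\emph{Step 2: the flux.} For large $N$, Lemma \ref{flux} with $b=u_\lo$ gives
\[
\Phi_\nu(v)\lesssim N^{-2\sigma}E^2+\sup_\theta\Big|\iint_{D_\theta}\bar v\,\cH_\nu\Big| .
\]
Fix $\theta$ and use the coordinates $(t,x-tc_\nu)$. Let $a$ be the convolution of $\mathbf 1_{\{t<\theta(x)\}}$ with $N\mu^2\chi(Nt)\phi(\mu x)$, and let $\Pi=\ang{N(t-\theta(x))}^{-2}$. The Lipschitz bound on $\theta$ gives
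\[
|a-\mathbf 1_{\{t<\theta\}}|+N^{-1}|\partial_ta|+\mu^{-1}|\nabla a|\lesssim\Pi .
\]
Foliating by the surfaces $t=\theta(x)+\text{const}$ gives $\sup_y\|\Pi\,\tau_yv\|\lesssim\mu^{-1}\Phi_\nu(v)^{1/2}$.

The function $av$ has spectrum in $B_\nu$. Cut off near $B_\nu$, the symbol $m(\xi)-m(\xi_\nu)-c_\nu\cdot(\xi-\xi_\nu)$ has a kernel $k'$ with $\int|y||k'|\lesssim\mu$. Consequently, for bounded $b$,
\[
\|[L+b\partial_1,a]v\|\lesssim N\sup_y\|\Pi\,\tau_yv\|\lesssim\mu\,\Phi_\nu(v)^{1/2}.
\]
Thus $\|av\|_X\lesssim\|v\|_X$, and \eqref{NL} gives
\[
\Big|\iint_{D_\theta}\bar v\,\cH_\nu\Big|\lesssim\Big|\iint\overline{av}\,\cH_\nu\Big|+\|\Pi v\|\|\cH_\nu\|\lesssim\|v\|_X\mathcal N .
\]
In case (D) we repeat Step 1 with $u$ and $\tilde u$ exchanged. Altogether, \eqref{env} implies
\begin{equation}\label{close}
N^\sigma\|z_\nu\|_X\lesssim E+AZN^{-\alpha}.
\end{equation}

\smallskip
\noindent\emph{Step 3: induction on scales.} In case (S) let $Z_j$ be the supremum of $N_\nu^\sigma\|u_\nu\|_X$, computed on $J$, over all $\nu$ and all intervals $J\subset I$ with $N_\nu|J|\le2^j$. By \eqref{crude}, $Z_0\lesssim E$.

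Suppose $1\le N|J|\le2^{j+1}$, so that $N\ge1/T_0$. Subdividing $J$, we find that on $J$
\[
N_{\nu'}^\sigma\|u_{\nu'}\|_X\le Z_j(1+2N_{\nu'}/N)^{1/2}\quad\text{for all }\nu' .
\]
If $\sigma=s$, then \eqref{env} holds with $A,Z\lesssim Z_j$, and \eqref{close} gives $Z_{j+1}\le CE+CT_0^\alpha Z_j^2$. Since $E\le2M$, we get $\sup_jZ_j\lesssim E$ for small $T_0$. From now on we may take $A\lesssim1$. For $\sigma>s$ we then have $Z_{j+1}\le CE+CT_0^\alpha Z_j$, with the same conclusion.

In case (D), $Z=\sup_\nu\|z_\nu\|_X$ is finite, since the proof of \eqref{crude} also gives $\|z_\nu\|_X^2\lesssim N_\nu^{1-2s}$. Use \eqref{crude} for $N\le1/T_0$ and \eqref{close} for $N>1/T_0$. This yields $Z\le CE+CT_0^\alpha Z$, so $Z\lesssim E$.

Finally, \eqref{gain} is \eqref{NL} with $g=z_\nu$.
\end{proof}

\subsection{Energy estimate and uniqueness}
A solution of \eqref{FDKP} solves \eqref{forced} with $f=-i\sgn(D_1)(m_\beta(|D|)-m(D))u$. This multiplier is bounded and skew-adjoint. So $E\lesssim\|z\|_{L^\infty H^\sigma}$, and the forcing drops out of $\frac d{dt}\|z_\nu\|_{L^2}^2$. By \eqref{para}, \eqref{gain} and the bound on $Lz_\nu$, for $0\le t\le T\le T_0$,
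\begin{equation}\label{energy}
N_\nu^{2\sigma}\Big|\|z_\nu(t)\|_{L^2}^2-\|z_\nu(0)\|_{L^2}^2\Big|\lesssim\min(TN_\nu,N_\nu^{-\alpha})\|z\|_{L^\infty_TH^\sigma}^2 .
\end{equation}
The minima sum to $O(T^{\alpha/2})$. Hence, for $T\le T_1(s,\sigma,M)$,
\begin{equation}\label{apriori}
\|z\|_{L^\infty_TH^\sigma}\le C_\sigma\|z(0)\|_{H^\sigma},
\end{equation}
where $C_\sigma$ does not depend on $M$. Iterating case (D) proves uniqueness in $L^\infty_TH^s$ and the $L^2$ bound in \eqref{bounds}.

\subsection{Existence, persistence and continuity of the flow}
For $u^0\in H^\infty$, the classical theory gives a solution in $C([0,T^*):H^\infty)$ whose $H^3$ norm blows up if $T^*<\infty$; see \cite[Section 4.4]{PSST}. Let $\|u^0\|_{H^s}\le r$. By \eqref{apriori} in case (S) and a continuity argument, $\|u(t)\|_{H^s}\le C_sr$ for $t<\min(T(r),T^*)$. Iterating \eqref{apriori} with $\sigma>s$ proves the first bound in \eqref{bounds}, and in particular $T^*>T(r)$. Then \eqref{energy} gives
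\[
\sum_{N_\nu>\Lambda}N_\nu^{2\sigma}\|u_\nu(t)\|_{L^2}^2\le\sum_{N_\nu>\Lambda}N_\nu^{2\sigma}\|u_\nu(0)\|_{L^2}^2+C\Lambda^{-\alpha}\|u^0\|_{H^\sigma}^2 .
\]
Suppose that smooth data converge in $H^\sigma$, $\sigma\ge s$. The solutions converge in $C([0,T]:L^2)$ by the $L^2$ bound, and their high frequency tails are uniformly small in $H^\sigma$. So they converge in $C([0,T]:H^\sigma)$. This proves existence and \eqref{bounds} for general data, and the same argument proves continuity of the flow. The theorem for $s>\frac54$ follows from the case $s=\frac54$, since $\sigma$ is arbitrary. \qed

\section{Proof of Theorem \ref{IP}}

Let $s=1-100\gamma$ with $\gamma>0$ small. Fix $a>0$ and $I=[t_1,t_2]\subset(0,1]$. For large $N$ we construct a smooth solution on $I$ with
\begin{equation}\label{goal}
\|u(t)\|_{H^s}=a\sqrt{2t}+o(1)\qquad(N\to\infty).
\end{equation}
The theorem follows by translating time, after choosing first $t_2$ small, then $a$ large, and then $t_1$ small.

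Implicit constants may depend on $\gamma$, $a$ and $I$. We write $A\lessapprox B$ if $A\lesssim N^{C\gamma}B$ with $C$ absolute. Set
\[
K=N^{\frac12-80\gamma},\quad\lambda=KN^\gamma,\quad\ell=N^{-\frac14},\quad c_*=\tfrac32N^{\frac12},\quad\varpi=\frac{c_*\lambda^4}{N^2K}=\tfrac32N^{-236\gamma},\quad R=\frac{c_*}\varpi .
\]
The packet will have position $X(t)=-R\bn(t)$ and frequency $\xi(t)=N\be(t)$, where
\[
\bn(t)=(\cos\varpi t,-\sin\varpi t),\qquad\be(t)=(\sin\varpi t,\cos\varpi t).
\]
Thus $\dot X=c_*\be=c(\xi(t))$ and $\dot\xi=N\varpi\bn$. Let $h\in C_0^\infty((0,2))$ equal $\varpi/\sin\varpi t$ on $I$, with derivatives bounded uniformly in $N$. We use the coordinates
\[
x-X(t)=y=y_1\bn(t)+y_2\be(t),\qquad Y=(\lambda y_1,y_2/\ell).
\]
We write $O_*(A)$ for a function each of whose $Y$-derivatives is bounded by $A$ times a polynomial in $Y$, uniformly in $N$ and $t\in I$.

\subsection{The trapping wave}
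Choose a complex $\varphi\in C_0^\infty((1,1+\delta/2))$ whose moments $\int\varphi(\varkappa)\varkappa^{j/2}d\varkappa$ equal $i/2$ for $j=2$, $-1/2$ for $j=4$, and $0$ for the other integers $0\le j\le3/\gamma$. This is possible because the powers are linearly independent. Taylor expansion gives
\begin{equation}\label{G}
G(Z):=2\re\int\varphi(\varkappa)e^{i(\varkappa Z_1+\varkappa^{3/2}Z_2)}d\varkappa=-Z_1+\tfrac12Z_1^2+O(|Z|^{1/\gamma}).
\end{equation}
For $k\sim K$ let
\[
p(k)=\big(k^2-m_\beta(k)^2/c_*^2\big)^{1/2},\qquad\eta(k,\tau)=p(k)\bn(\tau)+c_*^{-1}m_\beta(k)\be(\tau),\qquad\Theta_k=\varpi c_*p(k).
\]
Then $|\eta|=k$ and $\eta\cdot X(\tau)=-Rp(k)$. Define $U=2\re U_+$, where
\[
U_+=\frac{e^{-i\pi/4}}{K^2}\iint\Big(\frac{\Theta_k}{2\pi}\Big)^{\frac12}\varphi\Big(\frac kK\Big)h(\tau)e^{i\Psi}dk\,d\tau,\qquad\Psi=\eta(k,\tau)\cdot(x-X(\tau))-m_\beta(k)(t-\tau).
\]
This solves the linear part of \eqref{FDKP}, and $U_+$ has spectrum in $B(Ke_1,\delta K)$.

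\begin{lemma}\label{trap}
For $t\in I$ the following hold.
\begin{enumerate}
\item[(i)] $\|U_+\|_{L^2}\lesssim N^{1/4}K^{-3/2}$ and $\|U_+\|_{L^\infty}\lesssim K^{-1}$.
\item[(ii)] $U=h(t)\big(-y_1+\frac K2y_1^2\big)+O_*(N^{-1})$.
\item[(iii)] The Fourier transform of $|U_+|^2$ is $O(N^{-\infty})$ on $\{|\zeta_2|\ge\frac12|\zeta_1|,\ |\zeta|\ge K^{-1/2}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $(k,\tau)\mapsto\eta$ is injective with Jacobian $\varpi k$, so Plancherel's theorem gives the $L^2$ bound.

If $|x|\le R/2$, then $|\partial_k\Psi|\gtrsim R$ and $|\partial_k^2\Psi|\lesssim R/K$. Integration by parts in $k$ gains $(KR)^{-1}\le\Theta_k^{-1/2}$. Now let $|x|\ge R/2$. The vector $\eta$ turns by $o(1)$ on the support of $h$. So either $|\eta\cdot x|\ge k|x|/2$ for all $\tau$, or $|\eta^\perp\cdot x|\ge k|x|/2$ for all $\tau$. Accordingly $|\partial_\tau^2\Psi|\gtrsim\Theta_k$, or $|\partial_\tau\Psi|\gtrsim\Theta_k$ with $\partial_\tau\Psi$ piecewise monotone. Van der Corput's lemma bounds the $\tau$-integral by $C\Theta_k^{-1/2}$. This gives the $L^\infty$ bound.

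(ii) With $\theta=\varpi(\tau-t)$ we have
\[
\Psi=\eta(k,\tau)\cdot y+Rp(k)(1-\cos\theta)+\varpi^{-1}m_\beta(k)(\theta-\sin\theta).
\]
The last two terms equal $\Theta_k(\frac12(\tau-t)^2+o(1))$ in $C^\infty$, and vanish to second order at $\tau=t$. Apply stationary phase \cite[Theorem 7.7.5]{Ho} with the amplitude $h(\tau)e^{i\eta(k,\tau)\cdot y}$.

Each $\tau$-derivative of the amplitude costs $\varpi K\ell\ang Y$. Each $Y$-derivative costs $O(1)$ at $\tau=t$, and at most $O(\varpi K\ell)$ elsewhere. Since $(\varpi K\ell)^2/\Theta_k\lesssim K/N$, a sufficiently long expansion gives
\[
U_+=\frac{h(t)}{K^2}\int\varphi\Big(\frac kK\Big)e^{i(p(k)y_1+m_\beta(k)y_2/c_*)}dk+O_*(N^{-1}).
\]
We may replace $p(k)$ by $k$ and $m_\beta(k)$ by $k^{3/2}$ within the same error. So $U=h(t)K^{-1}G(Z)+O_*(N^{-1})$, where
\[
Z=\big(Ky_1,\,K^{3/2}y_2/c_*\big)=\big(N^{-\gamma}Y_1,\,\tfrac23N^{-120\gamma}Y_2\big).
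\]
Now use \eqref{G}.

(iii) We have $\varpi\tau=\arcsin(m_\beta(k)/(c_*k))-\arg\eta$. It follows that
\[
\widehat{U_+}(t,\eta)=A(\eta)e^{iR(|\eta|+\psi(\eta))},\qquad|\partial^jA|\lesssim N^C(\varpi K)^{-|j|},\qquad|\partial^j\psi|\lesssim(K/N)^{1/2}K^{1-|j|}.
\]
The Fourier transform of $|U_+|^2$ at $\zeta$ is a multiple of $\int\widehat{U_+}(\eta+\zeta)\overline{\widehat{U_+}(\eta)}\,d\eta$. For $|\zeta_2|\ge\frac12|\zeta_1|$, the $\eta_2$-derivative of its phase has size $R|\zeta|/K$. The derivatives of order $j$ are $O(R|\zeta|K^{-j})$. Each integration by parts therefore gains $(c_*|\zeta|)^{-1}\lesssim N^{-1/4}$.
\end{proof}

\subsection{The trapped packet}

\begin{lemma}\label{beam}
There is $V$ on $I$ such that $V(t)$ has spectrum in $B(\xi(t),2\lambda N^\gamma)\subset\{\xi_1>0\}$ and
\[
\|V(t)\|_{L^2}=N^{-s}(a\sqrt t+o(1)),\qquad\|V\|_{L^\infty}\lessapprox N^{-5/8},\qquad\|LV+\partial_1(UV)\|_{L^\infty L^2}\le N^{-10}.
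\]
\end{lemma}

\begin{proof}
Modify $m$ on $|\xi|\le N/2$ so that its derivatives of order $j\ge2$ are $O(N^{3/2-j})$. This will not affect the final $V$. Look for
\[
V=N^{-s}(\lambda/\ell)^{1/2}e^{i(\xi(t)\cdot y+(Nc_*-N^{3/2})t)}g(t,Y).
\]
Put $p_j=-i\partial_{y_j}$ and $P_j=-i\partial_{Y_j}$. At fixed $x$ we have $\dot y_1=-\varpi y_2$ and $\dot y_2=-c_*+\varpi y_1$. Expand $m$ to second order at $\xi(t)$ and insert Lemma \ref{trap}(ii).

The terms $\pm c_*p_2$ cancel. So do $\dot\xi\cdot y=N\varpi y_1$ and $-\xi_1(t)h(t)y_1$. The equation $LV+\partial_1(UV)=0$ becomes
\[
\partial_tg+i\mathcal Qg-\tfrac\varpi2\cot(\varpi t)g+\mathcal Rg=0 ,
\]
where $\mathcal Q$ is the Weyl quantisation of
\[
\frac{c_*}{2N}\Big(p_1^2+\frac12p_2^2\Big)+\frac{N\varpi K}2y_1^2+\varpi(y_1p_2-y_2p_1)-hy_1(p_1\cos\varpi t+p_2\sin\varpi t).
\]
The scalar term comes from symmetrising $p_1y_1$. The operator $\mathcal R$ has three parts:
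\begin{itemize}
\item the cubic remainder of $m$, of size $N^{-3/2}\lambda^3=N^{-237\gamma}$;
\item multiplication by $\xi_1(t)O_*(N^{-1})=O_*(\varpi)$;
\item the operator $(p_1\cos\varpi t+p_2\sin\varpi t)\circ(U+hy_1)$, of size $K/\lambda=N^{-\gamma}$.
\end{itemize}
Thus $N^\gamma\mathcal R$ is bounded on $\mathcal S(\R^2_Y)$, uniformly in $N$ and $t$.

Let $\varsigma=N\varpi\ell/(c_*\lambda)=o(1)$. By the choice of $\varpi$, completing a square gives
\[
\mathcal Q=\frac{c_*\lambda^2}{2N}\big((P_1-\varsigma Y_2)^2+Y_1^2\big)+\mathcal Q_1(t),
\]
where the quadratic form $\mathcal Q_1(t)$ in $(Y,P)$ has bounded coefficients. The Hamiltonian flow of the first part preserves
\[
(P_1-\varsigma Y_2)^2+Y_1^2+(P_2-\varsigma Y_1)^2+Y_2^2 .
\]
By Gronwall's inequality, the flow of $\mathcal Q$ is bounded uniformly in $N$. The unitary propagator of $\mathcal Q$ conjugates $(Y,P)$ by this flow. Hence it is uniformly bounded on $\mathcal S$.

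Let $g_0$ solve the equation without $\mathcal R$, with fixed Gaussian data of norm $a\sqrt{t_1}$ at $t_1$. Then $\|g_0(t)\|_{L^2}=a\sqrt{t_1}\,(\sin\varpi t/\sin\varpi t_1)^{1/2}$. Let $g_{j+1}$ solve the same equation with source $-\mathcal Rg_j$ and zero data. Then $g_j=O(N^{-j\gamma})$ in $\mathcal S$, so a long finite sum of the $g_j$ has arbitrarily small residual. Finally, cut off smoothly to $|P|\le2N^\gamma$. This introduces errors $O(N^{-\infty})$ only.
\end{proof}

\subsection{The approximate solution}
We now correct the nonresonant quadratic terms.

We have $U\partial_1U=\re\partial_1(U_+^2)+\partial_1|U_+|^2$. Let $\eta,\eta'\in B(Ke_1,2\delta K)$. The resonance function of the first term,
\[
m_\beta(|\eta+\eta'|)-m_\beta(|\eta|)-m_\beta(|\eta'|),
\]
has size $K^{3/2}$. That of the second term is
\[
\sgn(\zeta_1)m_\beta(|\zeta|)-m_\beta(|\eta|)+m_\beta(|\eta'|),\qquad\zeta=\eta-\eta',
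\]
and has size $K^{1/2}|\zeta|$ on the cone $|\zeta_2|\le|\zeta_1|$. Restrict the second term smoothly to this cone and to $|\zeta|\ge K^{-1/2}$. By Lemma \ref{trap}, the discarded part is $\lessapprox N^{-5/4}$ in $L^2$.

Divide both symbols by their resonance functions. Each dyadic piece of the quotients has a kernel of $L^1$ norm $O(K^{-1/2})$. We obtain a real $U'$, with spectrum in $|\xi|\lesssim K$, such that
\[
\|U'\|_{L^2}+\|U'\|_{L^\infty}+\big\|\partial_tU'+i\sgn(D_1)m_\beta(|D|)U'+U\partial_1U\big\|_{L^2}\lessapprox N^{-5/4}.
\]

Next, Lemma \ref{beam} gives $\|\partial_tV+iN^{3/2}V\|_{L^2}\lessapprox N\|V\|_{L^2}$. On the spectrum of $V^2$ we have $|m-(2N)^{3/2}|\lessapprox N$. Hence
\[
V'=\frac{i\,\partial_1(V^2)}{2(2^{3/2}-2)N^{3/2}}\qquad\text{satisfies}\qquad\|LV'+\tfrac12\partial_1(V^2)\|_{L^2}\lessapprox N^{-9/8}.
\]
Moreover $\|V'\|_{L^2}\lessapprox N^{-17/8}$ and $\|V'\|_{L^\infty}\lessapprox N^{-7/4}$. Since $|V|^2$ has spectrum in $|\xi|\lessapprox N^{1/2}$, we also have $\|\partial_1|V|^2\|_{L^2}\lessapprox N^{-9/8}$.

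Put
\[
w=U+U'+2\re(V+V').
\]
The nonlinear terms involving $U'$ or $V'$ are $\lessapprox N^{-5/4}$ in $L^2$. So is the error from replacing $m$ by $m_\beta$ on $V+V'$. Thus $w$ solves \eqref{FDKP} with a right-hand side $\mathfrak r$ satisfying
\begin{equation}\label{res}
\|\mathfrak r\|_{L^\infty L^2}\lessapprox N^{-9/8}.
\end{equation}
Both $w$ and $\mathfrak r$ have spectrum in $|\xi|\le6N$. Finally, $\|U\|_{H^s}\lesssim N^{-10\gamma+8000\gamma^2}=o(1)$, so $w$ satisfies \eqref{goal}.

\subsection{Stability}
Let $u$ be the smooth solution of \eqref{FDKP} with $u(t_1)=w(t_1)$, and let $z=u-w$. Suppose that on $J=[t_1,t']\subset I$ the solution exists and
\begin{equation}\label{boot}
E:=\|z\|_{L^\infty_JL^2}\le N^{-17/16},\qquad\|z\|_{L^\infty_JH^3}\le N^{33/16}.
\end{equation}
We shall improve both bounds by a factor $2$. It then follows that $u$ exists on $I$ and that \eqref{boot} holds there. By interpolation $\|z\|_{H^1}\le N^{-1/48}$, which proves \eqref{goal}.

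Interpolation also shows that $u$ and $w$ are $O(N^{101\gamma})$ in $H^{1+\gamma}$, and they are $\lessapprox N^{-1/2}$ in $L^2$. Apply the symmetry
\[
u\mapsto\Lambda^{-1/2}u(\Lambda^{-3/2}t,x/\Lambda),\qquad\Lambda=N^{202\gamma},
\]
of \eqref{forced}. The rescaled functions $u,w$ and their forcing terms are bounded in $H^{1+\gamma}$, uniformly in $N$. So Proposition \ref{key} applies, with $1+\gamma$ in place of $s$, on each of $O(N^{303\gamma})$ subintervals of the rescaled $J$.

From now on the pieces $z_\nu$, $u_\nu$ and the norms $\|\cdot\|_X$ refer to the rescaled partition, transported back to the original variables. This changes frequencies and norms by factors $N^{O(\gamma)}$. The flux scales like the squared $L^2$ norm. Hence, on all of $J$,
\begin{equation}\label{fluxz}
\Phi_\nu(z_\nu)\lesssim N^{303\gamma}\big(E+\|\mathfrak r\|_{L^\infty L^2}\big)^2 .
\end{equation}
Lemma \ref{flux}, with $b=U$ and $b=0$ respectively, also gives
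\begin{equation}\label{fluxV}
\Phi_{c(Ne_2),\kappa\sqrt N}(V)\lesssim N^{-2s},\qquad\Phi_{c(Ke_1),\kappa\sqrt K}(U_+)\lesssim\|U_+\|_{L^\infty L^2}^2 .
\end{equation}

\smallskip
\noindent\emph{The $L^2$ bound.} We have
\[
\frac d{dt}\|z\|_{L^2}^2=-\int z^2\partial_1w-2\int\mathfrak rz,\qquad\|\partial_1(w-2\re V)\|_{L^\infty}\lesssim1 .
\]
Let $z'$ be the sum of the $2\re z_\nu$ with $|\xi_\nu-Ne_2|<N/10$. Then $\int z'^2\partial_1V=0$ by the location of the spectra.

For the other $\nu$ we have $|c_\nu-c(Ne_2)|\gtrsim(N+N_\nu)^{1/2}$, with an absolute constant. Since $\partial_1V$ is an average of $V$ of mass $N\varpi$, \eqref{bil0} and \eqref{fluxV} give
\[
\|z_\nu\partial_1V\|\lesssim N^{1-s}\varpi(\lambda N^\gamma)^{1/2}(N+N_\nu)^{-1/4}\Phi_\nu(z_\nu)^{1/2}\lesssim N^{-175\gamma}(1+N_\nu/N)^{-1/4}\Phi_\nu(z_\nu)^{1/2}.
\]
Write $z^2-z'^2=(z-z')(z+z')$, sum over $\nu$ and use \eqref{fluxz}. As $175-\frac{303}2>23$, we obtain
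\[
\|z(t)\|_{L^2}^2\lesssim\int_{t_1}^t\|z\|_{L^2}^2\,dt''+N^{-23\gamma}E^2+E\|\mathfrak r\|_{L^\infty L^2}.
\]
By Gronwall's inequality and \eqref{res}, $E\lessapprox N^{-9/8}$. This improves the first bound in \eqref{boot}.

\smallskip
\noindent\emph{The $H^3$ bound.} On each subinterval, Proposition \ref{key} and \eqref{boot} give
\[
\|z_\nu\|_X\lessapprox N^{-17/16},\qquad\|u_\nu\|_X\lessapprox N_\nu^{-3}N^{33/16}.
\]
Since $z_\nu=u_\nu$ for $N_\nu\ge10N$, it follows that $N_\nu\|z_\nu\|_{X_\nu(u)}\lessapprox N^{-1/48}$ for all $\nu$.

Let $N_\nu\ge N^{51/50}$, and consider the term $\cH_\nu$ of the solution $u$, in case (S) with $\sigma=3$. In it, $u_\lo=w+z_\lo$ and $u_\hi=z_\hi$. By the left-hand sides of \eqref{lh} and \eqref{hh}, the terms with $z_\lo$ or $z_\hi$ contribute
\[
\lessapprox N^{-1/48}(\log N_\nu)^3N_\nu^{-6}N^{33/8}
\]
to $\iint\bar u_\nu\cH_\nu$. By \eqref{ker}, the terms with $w$ contribute
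\[
\lessapprox\log N_\nu\,\|u_\nu\|\sum_{N_{\nu'}\sim N_\nu}\sup_y\big\|(|w|+|\nabla w|)\tau_yu_{\nu'}\big\| .
\]
The functions $w$, $\nabla U'$ and $\nabla V'$ are $\lessapprox N^{-1/2}$ in $L^\infty$. For the remaining parts of $\nabla w$, \eqref{bil0} and \eqref{fluxV} give
\[
\|\nabla U_+\tau_yu_{\nu'}\|+\|\nabla V\tau_yu_{\nu'}\|\lessapprox(N/N_\nu)^{1/4}\|u_{\nu'}\|_X\le N^{-1/200}\|u_{\nu'}\|_X .
\]
We may alternatively use \eqref{gain}, with $\alpha=\gamma/4$. Since $u_\nu(t_1)=0$, summing over the subintervals yields
\[
N_\nu^6\|u_\nu(t)\|_{L^2}^2\lessapprox N^{33/8}\min\big(N^{-1/200}(\log N_\nu)^3,\ N_\nu^{-\gamma/4}\big).
\]
The sum over these $\nu$ is $\lessapprox N^{33/8-1/200}$. The lower frequencies contribute $O(N^{153/50}E)=O(N^2)$ to $\|z\|_{H^3}$. For $\gamma$ small and $N$ large this improves the second bound in \eqref{boot}, and the proof is complete. \qed

\section{Appendix}

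We prove the two lemmas on the symbol $m$ used in Section 3. Let $K=N_{\nu_1}\le N_{\nu_2}\le N_{\nu_3}=N$ be large, with $N_{\nu_2}\ge N/3$, and let $\mu=N^{1/2}$. Put $B_j^*=B(\xi_{\nu_j},4\delta N_{\nu_j})$. Given signs $\iota_j$, let
\[
\Gamma=\Big\{(\zeta_1,\zeta_2,\zeta_3)\in B_1^*\times B_2^*\times B_3^*:\ \sum\iota_j\zeta_j=0\Big\},\qquad\Omega=\sum\iota_jm(\zeta_j).
\]
We parametrise the convex set $\Gamma$ by $(\zeta_1,\zeta_2)$. The implicit constants in Lemma \ref{geom} do not depend on $\delta$.

\begin{lemma}\label{geom}
At least one of the following holds.
\begin{enumerate}
\item[(a)] \emph{(Nonresonant case.)} On $\Gamma$ we have $|\Omega|\ge K\mu/100$ and
\begin{equation}\label{symb}
|\partial_{\zeta_1}^i\partial_{\zeta_2}^j\Omega|\lesssim|\Omega|K^{-|i|}N^{-|j|}.
\end{equation}
\item[(b)] \emph{(Resonant case.)} We have $\iota_2=-\iota_3$ and $|c_{\nu_1}-c_{\nu_j}|\gtrsim\mu$ for $j=2,3$. Moreover, on $\Gamma$,
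\begin{equation}\label{det}
\big|(c(\zeta_2)-c(\zeta_1))\wedge(c(\zeta_3)-c(\zeta_2))\big|\gtrsim K .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
If $\iota_2=\iota_3$, then $|\Omega|\ge\frac12N^{3/2}$ and (a) holds. Let $\iota_2=-\iota_3$. The mean value theorem gives $|\partial_{\zeta_1}^i\partial_{\zeta_2}^j\Omega|\lesssim K\mu\,K^{-|i|}N^{-|j|}$. In particular $\Omega$ oscillates by $O(\delta K\mu)$ on $\Gamma$. So either (a) holds, or $|\Omega|\le K\mu/50$ on $\Gamma$.

In the latter case, put $r_j=|\zeta_j|$. Then
\[
|r_2-r_3|\le\tfrac23\big(r_1^{3/2}+|\Omega|\big)\min(r_2,r_3)^{-1/2}\le\tfrac34r_1 .
\]
Hence $|r_2^{1/2}-r_3^{1/2}|\le\frac12r_1^{1/2}$, and Heron's formula gives $|\zeta_1\wedge\zeta_2|\gtrsim KN$. Since $c(\zeta)=\frac32|\zeta|^{-1/2}\zeta$, the left-hand side of \eqref{det} equals
\[
\tfrac94\,|\zeta_1\wedge\zeta_2|\,(r_1r_2r_3)^{-1/2}\Big|\sum\iota_jr_j^{1/2}\Big|\gtrsim K .
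\]
As $|c(\zeta_3)-c(\zeta_2)|\lesssim K/\mu$, we deduce $|c(\zeta_j)-c(\zeta_1)|\gtrsim\mu$ for $j=2,3$. For small $\delta$ the same holds at the centres of the balls.
\end{proof}

We use the nonlinear Loomis--Whitney inequality in the form of \cite[Corollary 1.4]{BHT}. Let $\Sigma_1,\Sigma_2,\Sigma_3\subset\R^3$ be $C^2$ graphs with diameter and curvature at most $C$. Assume that their unit normals have determinant at least $1/C$ in absolute value at every triple of points, and that the graphs extend to larger ones with the same bounds. Then
\begin{equation}\label{BHT}
\|f*g\|_{L^2(\Sigma_3)}\le C'\|f\|_{L^2(\Sigma_1)}\|g\|_{L^2(\Sigma_2)},
\end{equation}
where $C'$ depends only on $C$.

\begin{lemma}\label{LW}
Assume case (b). Let $W_j$ be waves on $\R$ with compact support in time. Assume that the spectrum of $W_j$ lies in a subset of $B_j^*$ of diameter at most $10\delta K$. Then
\[
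\Big|\iint\prod_{j=1}^3W_j^{\iota_j}\Big|\lesssim K^{-1/2}\prod_{j=1}^3\big(\|W_j\|\|LW_j\|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $W_j=\int e^{i\omega t}e^{-itm(D)}g_{j,\omega}\,d\omega$. By the Cauchy--Schwarz inequality,
\[
\int\|g_{j,\omega}\|_{L^2}\,d\omega\lesssim\big(\|W_j\|\|LW_j\|\big)^{1/2}.
\]
So it suffices to prove, uniformly in $\omega$ and with $\boldsymbol\delta$ the Dirac mass, that
\[
\int\prod|\hat g_j(\xi_j)|\,\boldsymbol\delta\Big(\sum\iota_j\xi_j\Big)\boldsymbol\delta\Big(\sum\iota_jm(\xi_j)-\omega\Big)d\xi_1d\xi_2d\xi_3\lesssim K^{-1/2}\prod\|g_j\|_{L^2}.
\]
We may assume that the spectra contain a triple $(\zeta_j)\in\Gamma$. Substitute $\xi_j=\zeta_j+\iota_jK\eta_j$, and let
\[
\phi_j(\eta)=\iota_j\mu K^{-2}\big(m(\zeta_j+\iota_jK\eta)-m(\zeta_j)\big)-\mu K^{-1}c(\zeta_2)\cdot\eta,\qquad|\eta|\lesssim\delta .
\]
The constraints become $\sum\eta_j=0$ and $\sum\phi_j(\eta_j)=\text{const}$. With the $L^2$ norms kept fixed, this substitution produces the factor $\mu/K$.

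The functions $\phi_2,\phi_3$ are bounded in $C^2$, while $|\nabla\phi_1|\sim N/K$ and $|\nabla^2\phi_1|\lesssim N/K$. So the three graphs have bounded curvature. By \eqref{det}, the vectors $(-\nabla\phi_j,1)$ have determinant $\gtrsim N/K$ in absolute value. For small $\delta$ this holds at all triples of points, so the unit normals are uniformly transversal.

The constraint confines $\phi_1$ to a bounded interval, so only a part of the first graph of bounded diameter matters. Its surface measure is comparable to $(N/K)\,d\eta$. Thus \eqref{BHT} gives the factor $(K/N)^{1/2}$, and $(\mu/K)(K/N)^{1/2}=K^{-1/2}$.
\end{proof}

\end{document}
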